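\documentclass{elsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\pp}{\noindent{\em Proof. }}
\newcommand{\su}[1]{\mathrm{Supp}\,#1}
\newcommand{\ot}{\otimes}
\newcommand{\vp}{\varphi}

\begin{document}
\begin{frontmatter}
\title{Gradings on finitary matrices via homogeneous idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Bahturin and Zaicev that every grading by a finite abelian group on the algebra of finitary matrices, over an algebraically closed field of characteristic zero, is the tensor product of an elementary grading and a fine grading. The proof uses only the linear algebra of finite matrices. It needs no restriction on the order of the group or on the characteristic of the field.

\medskip
\noindent{\sl Mathematics Subject Classification:} 16W50, 16S50
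\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s0}

The purpose of this note is to give an elementary proof of the main result of Bahturin and Zaicev \cite[Theorem 5]{BZ}, which describes the group gradings on the algebra of infinite matrices with finitely many nonzero entries. We first recall the definitions and the earlier proofs \cite{BZ,BBK}. Next we show that, whatever the grading, the algebra is exhausted by the corners of its homogeneous idempotents (Lemma \ref{lunit}). This cuts it into finite-dimensional blocks (Lemma \ref{lblocks}), in which every nonzero homogeneous element has an inverse (Lemma \ref{linv}). Both the idempotents and the inverses come from taking one homogeneous component of an ungraded matrix equation, namely $ax=x=xa$ and $ubu=u$. The required isomorphism can then be written down directly (Theorem \ref{tmain}). At the end, Lemma \ref{linv} also gives a short proof of the uniqueness theorem for elementary gradings (Theorem \ref{tuniq}).

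\section{Notation and two facts about matrices}\label{s1}

Let $F$ be a field and $G$ a group with identity element $1$. A \emph{$G$-grading} on an $F$-algebra $A$ is a vector space decomposition $A=\bigoplus_{g\in G}A^{(g)}$ with $A^{(g)}A^{(h)}\subset A^{(gh)}$. The elements of $A^{(g)}$ are \emph{homogeneous of degree $g$}, and $a^{(g)}$ denotes the component of $a\in A$ in $A^{(g)}$. We put $\su{A}=\{g\mid A^{(g)}\ne0\}$. Isomorphisms of graded algebras are required to preserve degrees.

Throughout, $R=M_\infty(F)$ is the algebra of \emph{finitary matrices}, with basis the matrix units $E_{ij}$, $i,j\ge1$. Each finite subset of $R$ lies in an upper left corner $M_m(F)$, so $R$ inherits two properties of finite matrices.
\begin{itemize}
\item[(a)] For every $u\in R$ there is $b\in R$ with $ubu=u$.
\item[(b)] If $e,f\in R$ are idempotents of ranks $n,n'\ge1$, then $\dim eRf=nn'$ and $eRe\cong M_n(F)$.
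\end{itemize}
For (a), write $u=PJQ$ in $M_m(F)$ with $P,Q$ invertible and $J$ a diagonal idempotent, and take $b=Q^{-1}P^{-1}$. For (b), note that $eRf=eM_m(F)f$ when $e,f\in M_m(F)$, and that each idempotent matrix is conjugate to a diagonal one.

\section{Reminder: Elementary and fine gradings}\label{s2}

A sequence $(g_1,g_2,\ldots)$ in $G$ defines a grading on $C=M_\infty(F)$ by $\deg E_{ij}=g_i^{-1}g_j$. Such gradings are called \emph{elementary}. A grading on $D=M_n(F)$ is \emph{fine} if its nonzero components are one-dimensional. The tensor product $C\ot D$ is graded by
\begin{equation}\label{eind}
\deg(E_{ij}\ot d)=g_i^{-1}tg_j\quad\mbox{for }0\ne d\in D^{(t)}.
\end{equation}
For abelian $G$ this is the usual tensor product of gradings.

Gradings on $M_n(F)$ were decomposed into elementary and fine factors in \cite{BSZ}. The proof for $M_\infty(F)$ in \cite{BZ} builds on that result. It produces a local system of graded matrix subalgebras from the structure and isomorphism theorems of \cite[Chapter IV]{J} and projective representations of the dual group of $G$. It then proves a theorem on graded embeddings, which makes the decompositions of these subalgebras compatible, and passes to the direct limit.

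The closest later work is by Bahturin, Bre\v{s}ar and Kochetov \cite[Section 3]{BBK}. They obtain a minimal graded left ideal from a theorem on graded socles and prove a graded version of Jacobson's structure theorem. The resulting pair of dual spaces over a graded division algebra is then reduced to a family of ungraded pairs. To pass from such pairs to finitary matrices one needs dual bases, which exist in countable dimension by a theorem of Mackey \cite{Ma}. Their method removes the restrictions on the order of $G$ and on the characteristic, and it also covers algebras of uncountable dimension, which are not considered here.

Thus our contribution is the proof and not the statement. It uses none of the results just listed, including the finite-dimensional classification. Lemma \ref{lunit} is what allows us to work inside $R$, without modules, dual pairs or compatible embeddings. After it, we follow the classical proof of Wedderburn's theorem by matrix units; see \cite{Br} for a recent account, which contains an ungraded counterpart of Lemma \ref{linv}, and \cite{BSZ2} for the use of idempotents in the finite-dimensional graded case. Taking a homogeneous component in (a) is standard for graded von Neumann regular rings (see \cite{H} for these rings), and the same device is applied to a one-sided unit in \cite[Section 3.1]{BBK}. The argument showing that $D$ has a fine grading is also well known; cf.\ \cite[Section 4]{BSZ2}.

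\section{Homogeneous idempotents in the algebra of finitary matrices}\label{s3}

In this section $F$ and $G$ are arbitrary, and $R=M_\infty(F)$ carries an arbitrary $G$-grading. If $e,f\in R^{(1)}$, then $eRf$ is the direct sum of the subspaces $eR^{(g)}f\subset R^{(g)}$. So by (b), if $e,f$ are nonzero idempotents in $R^{(1)}$, then $eRf$ contains a nonzero homogeneous element.

\begin{lemma}\label{lunit}
Every finite subset $X$ of $R$ lies in $pRp$ for some idempotent $p\in R^{(1)}$.
\end{lemma}

\pp Replacing the elements of $X$ by their components, we may assume that they are homogeneous. For large $m$, the matrix $a=E_{11}+\cdots+E_{mm}$ satisfies $ax=x=xa$ for all $x\in X$. Put $c=a^{(1)}$. Comparing the components of the same degree as $x$, we get
$$
cx=x=xc\quad\mbox{for all }x\in X.
$$
Let $p$ be the spectral idempotent of the finite matrix $c$ for the eigenvalue $1$. Explicitly, $c$ is a root of a nonzero polynomial divisible by $z(z-1)$. Write this polynomial as $(z-1)^kr(z)$ with $r(1)\ne0$, choose $s\in F[z]$ with $s\equiv1$ modulo $(z-1)^k$ and $s\equiv0$ modulo $r$, and put $p=s(c)$. Then $p^2=p$. Since $s(0)=0$, we have $p\in R^{(1)}$. Since $s(1)=1$, we have $px=x=xp$ for all $x\in X$.
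\qed

We call a nonzero idempotent $e\in R^{(1)}$ \emph{primitive} if $0$ and $e$ are the only idempotents in $eR^{(1)}e$. Its rank may be greater than one.

\begin{lemma}\label{lblocks}
There is an infinite sequence of pairwise orthogonal primitive idempotents $e_1,e_2,\ldots\in R^{(1)}$ such that $R=\bigoplus_{i,j}e_iRe_j$.
\end{lemma}

\pp Put $p_0=0$. By Lemma \ref{lunit}, choose successively idempotents $p_k\in R^{(1)}$ such that $p_kRp_k$ contains $p_{k-1}$ and all $E_{ij}$ with $i,j\le k$. Then $R=\bigcup_kp_kRp_k$, and the differences $p_k-p_{k-1}$ are pairwise orthogonal idempotents in $R^{(1)}$.

A nonzero idempotent $q\in R^{(1)}$ that is not primitive is a sum $f+(q-f)$ of two orthogonal idempotents of smaller rank in $qR^{(1)}q$. By induction on the rank, each nonzero $p_k-p_{k-1}$ is therefore a finite sum of orthogonal primitive idempotents. List all these summands as $e_1,e_2,\ldots$. They are pairwise orthogonal and each $p_k$ is a finite sum of them, so $R=\bigoplus_{i,j}e_iRe_j$. The list is infinite because each $e_iRe_j$ has finite dimension.
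\qed

\begin{lemma}\label{linv}
Let $e,f\in R^{(1)}$ be primitive idempotents and $0\ne u\in eR^{(g)}f$. Then there is $v\in fR^{(g^{-1})}e$ with $uv=e$ and $vu=f$.
\end{lemma}

\pp By (a), $ubu=u$ for some $b\in R$. Taking the components of degree $g$ gives $ub^{(g^{-1})}u=u$. Hence $v=fb^{(g^{-1})}e$ satisfies $uvu=u$. It follows that $uv\in eR^{(1)}e$ and $vu\in fR^{(1)}f$ are nonzero idempotents, so they equal $e$ and $f$, respectively.
\qed

\section{Gradings on the algebra of finitary matrices}\label{s4}

We come to the main result. For finite $G$ and characteristic zero it is \cite[Theorem 5]{BZ}.

\begin{theorem}\label{tmain}
Let $F$ be an algebraically closed field, and let $R=M_\infty(F)$ be graded by an abelian group $G$. Then $R\cong C\ot D$ as graded algebras, where $C=M_\infty(F)$ has an elementary grading, $D=M_n(F)$ has a fine grading, and $\su{C}\cap\su{D}=\{1\}$.
\end{theorem}

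\pp Take $e_1,e_2,\ldots$ from Lemma \ref{lblocks} and put $D=e_1Re_1$. This is a graded subalgebra, and $D\cong M_n(F)$ by (b). By Lemma \ref{linv}, every nonzero homogeneous element of $D$ has a homogeneous inverse in $D$. Hence $T=\su{D}$ is a subgroup of $G$. If $x,y\in D^{(t)}$, $x\ne0$, and $\lambda\in F$ is an eigenvalue of the $n\times n$ matrix $x^{-1}y$, then $y-\lambda x$ is homogeneous and not invertible, so it is zero. Thus the grading on $D$ is fine.

Fix a set $\Gamma$ of representatives for the cosets $Tg$ in $G$. For each $i$ choose a nonzero homogeneous $u_i\in e_1Re_i$. Multiplying it on the left by an invertible homogeneous element of $D$, we may assume that its degree $g_i$ lies in $\Gamma$. Lemma \ref{linv} and the orthogonality of the $e_i$ give elements $v_i\in e_iRe_1$ of degree $g_i^{-1}$ with
\begin{equation}\label{euv}
u_iv_j=\delta_{ij}e_1,\qquad v_iu_i=e_i.
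\end{equation}

Give $C=M_\infty(F)$ the elementary grading defined by $(g_1,g_2,\ldots)$, and define a linear map
$$
\vp:C\ot D\rightarrow R,\qquad \vp(E_{ij}\ot d)=v_i\,d\,u_j.
$$
It preserves degrees by (\ref{eind}). It is multiplicative, since (\ref{euv}) gives
$$
(v_idu_j)(v_kd'u_l)=\delta_{jk}\,v_idd'u_l.
$$
Again by (\ref{euv}), it maps $E_{ij}\ot D$ bijectively onto $e_iRe_j$, with inverse $x\mapsto E_{ij}\ot u_ixv_j$. As $R=\bigoplus_{i,j}e_iRe_j$, the map $\vp$ is an isomorphism of graded algebras.

Finally, $\su{C}$ consists of the elements $g_i^{-1}g_j$. If $g_i^{-1}g_j\in T$, then $Tg_i=Tg_j$ because $G$ is abelian, and so $g_i=g_j$ by the choice of $\Gamma$. Hence $\su{C}\cap T=\{1\}$.
\qed

\section{Uniqueness for elementary gradings}\label{s5}

The next statement is \cite[Theorem 6]{BZ}. It plays no part in the proof of Theorem \ref{tmain}, but it also follows quickly from Lemma \ref{linv}. Here $F$ and $G$ are arbitrary.

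\begin{theorem}\label{tuniq}
Let $(g_i)$ and $(g_i')$ be sequences in $G$, and let $S(g)$ and $S'(g)$ be the numbers, possibly infinite, of occurrences of $g$ in them. The elementary gradings they define on $M_\infty(F)$ are isomorphic if and only if, for some $g_0\in G$, we have $S(g)=S'(g_0g)$ for all $g\in G$.
\end{theorem}

\pp Given such a $g_0$, choose a permutation $\beta$ of the positive integers with $g'_{\beta(i)}=g_0g_i$. Then $E_{ij}\mapsto E_{\beta(i)\beta(j)}$ is an isomorphism of the two gradings.

Conversely, if the gradings are isomorphic, then one graded algebra $R$ has two bases of matrix units $E_{ij}$ and $E'_{ij}$, of degrees $g_i^{-1}g_j$ and $(g_i')^{-1}g_j'$. The idempotents $e=E_{11}$ and $e'=E'_{11}$ are primitive, and
$$
\dim eR^{(g)}=S(g_1g),\qquad \dim e'R^{(g)}=S'(g_1'g).
$$
Take a nonzero homogeneous $u\in e'Re$, of degree $h$ say. By Lemma \ref{linv}, left multiplication by $u$ maps $eR^{(g)}$ bijectively onto $e'R^{(hg)}$. Hence $S(g_1g)=S'(g_1'hg)$ for all $g$, and we can take $g_0=g_1'hg_1^{-1}$.
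\qed

\begin{remark}
Theorem \ref{tmain} holds for nonabelian $G$ too, with $C\ot D$ graded by (\ref{eind}). Commutativity was used only in the last paragraph of the proof, and there it is enough that $\Gamma$ also represent the cosets $gT$. Since $T$ is finite, such a $\Gamma$ exists by the following classical argument (cf.\ \cite{Mi}). A double coset $TgT$ is the disjoint union of $r=|TgT|/|T|$ cosets $s_1gT,\ldots,s_rgT$, and also of $r$ cosets $Tgt_1,\ldots,Tgt_r$, where $s_k,t_k\in T$. The elements $s_kgt_k$, $1\le k\le r$, represent both families.
\end{remark}

\end{document}
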